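\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\up}{\Sigma_\uparrow}
\newcommand{\dn}{\Sigma_\downarrow}
\numberwithin{equation}{section}

\begin{document}

\title{\bf MATRIX REARRANGEMENT INEQUALITIES BY TRUNCATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two inequalities of Carlen and Lieb. For $1\le p\le2$, they compare $\|A+B\|_p^p+\|A-B\|_p^p$ with the same expression for diagonal matrices having the singular values of $A$ and $B$: Equal ordering gives a lower bound if $A\ge B\ge0$, and opposite ordering gives an upper bound if $A\ge|B|$. We truncate the spectrum at a level $t$, differentiate in $t$, and apply Jensen's inequality and the min--max principle. The upper bound is obtained as originally stated, without an extra hypothesis that the earlier proofs need. An appendix extends both bounds to all pairs of positive semidefinite matrices.
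\end{abstract}

\section{Introduction}

This note contains an elementary proof of Theorems \ref{thm1} and \ref{thm2} below, which are the main results of Carlen and Lieb \cite{CL}. They arose in the study of Hanner's inequality for trace norms, which has since been proved in general by Hein\"avaara \cite{H}, using other means.

The method is best seen first for numbers. Let $1<p\le2$ and $a_j\ge b_j\ge0$, and consider
\begin{equation}\label{numbers}
\sum_{j=1}^n\big((a_j+b_j)^p+(a_j-b_j)^p\big)\ .
\end{equation}
Replace each $a_j$ by $\max(a_j,t)$. As $t$ increases, the sum grows at the rate
\begin{equation}\label{rate}
p\sum_{j\,:\,a_j<t}\big((t+b_j)^{p-1}+(t-b_j)^{p-1}\big)\ .
\end{equation}
By concavity, each term in (\ref{rate}) is nonincreasing in $b_j$. The growth is therefore fastest when the smallest $a$'s are paired with the smallest $b$'s. For large $t$ all pairings give the same sum, so this pairing must have started lowest. That is, it minimizes (\ref{numbers}).

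We shall see that the same argument works for matrices. The $b_j$ in (\ref{rate}) become the eigenvalues of a compression of $B$, and these are at least as large as the smallest eigenvalues of $B$.

\section{Definitions and Main Theorems}

All matrices are $n\times n$. We write $|A|=(A^*A)^{1/2}$ and $\|A\|_p^p=\tr|A|^p$. The relation $X\ge Y$ is the positive semidefinite order, and a number stands for the corresponding multiple of the identity. Let $\up(A)$ and $\dn(A)$ be the diagonal matrices listing the singular values of $A$ in increasing and in decreasing order. (The arrows have the opposite meaning in \cite{CL}. Reversing all of them changes none of the statements.) Put
$$\Phi_p(A,B)=\|A+B\|_p^p+\|A-B\|_p^p\ .$$

Carlen and Lieb conjectured that for $1\le p\le2$ and all $A$ and $B$,
\begin{align}
\Phi_p(A,B)&\ge\Phi_p\big(\up(A),\up(B)\big)\ ,\label{lower}\\
\Phi_p(A,B)&\le\Phi_p\big(\dn(A),\up(B)\big)\ ,\label{upper}
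\end{align}
and that the opposite inequalities hold for $p>2$. Chayes \cite{C1} showed that both conjectures fail in this generality. The cases asserted in \cite{CL} are the following.

\begin{thm}\label{thm1}
If $1\le p\le2$ and $A\ge B\ge0$, then (\ref{lower}) holds.
\end{thm}

\begin{thm}\label{thm2}
If $1\le p\le2$, and $A$ and $B$ are self-adjoint with $A\ge|B|$, then (\ref{upper}) holds.
\end{thm}

In \cite{CL}, the $p$th power is written as an integral of resolvents, the resolvents are expanded in series, and each term is estimated by a rearrangement inequality for traces of products. For Theorem \ref{thm1}, that inequality is derived from Epstein's concavity theorem and the Lieb--Thirring inequality. Yue \cite{Y} generalized the product inequalities. Chayes \cite{C1,C2} kept the integral and the series, simplified the termwise estimates by using the log-majorization theorems for singular values of products, and treated further exponents, including $2\le p\le3$. None of these tools is needed here.

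As Chayes observed \cite{C1}, the argument given for Theorem \ref{thm2} also requires that the smallest singular value of $A$ be at least the largest one of $B$, and her version assumes this. Otherwise $\dn(A)-\up(B)$ has a negative eigenvalue, and the integral formula does not apply to it. This happens already for $A=B=\mathrm{diag}(2,1)$. The proof below covers this case, for which we know of no earlier proof.

We use three textbook facts about self-adjoint matrices $X$ and $Y$.
\begin{enumerate}
\item \textit{Jensen's inequality.} If $u$ is a unit vector and $g$ is concave on an interval containing the spectrum of $X$, then $\langle u,g(X)u\rangle\le g(\langle u,Xu\rangle)$.

\item \textit{The min--max principle} \cite[Chapter III]{B}. If $X\le Y$, the $j$th smallest eigenvalue of $X$ is at most that of $Y$. It is also at most the $j$th smallest eigenvalue of the compression of $X$ to a subspace. Applying this to $-X$ and summing, we see that for an orthogonal projection $P$ of rank $k$, $\tr PX$ is at most the sum of the $k$ largest eigenvalues of $X$.

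\item \textit{The chain rule.} For real $f\in C^1(\R)$, we have $\frac{d}{dt}\tr f(X+tY)=\tr Yf'(X+tY)$. This holds for polynomials by cyclicity of the trace, and in general by approximating $f$ and $f'$ uniformly on a compact interval.
\end{enumerate}

The next lemma serves only to reduce Theorem \ref{thm2} to the case $B\ge0$. Both the lemma and the idea of its proof are from \cite{CL}. It is the one place where we use the L\"owner--Heinz inequality \cite[Chapter V]{B}: If $0\le X\le Y$ and $0<r\le1$, then $X^r\le Y^r$.

\begin{lm}\label{modulus}
If $1<p\le2$, and $A$ and $B$ are self-adjoint with $A\ge|B|$, then $\Phi_p(A,B)\le\Phi_p(A,|B|)$.
\end{lm}

\noindent{\bf Proof:} Let $X=|B|+B\ge0$. By the L\"owner--Heinz inequality,
$$\tr(C+X)^p-\tr C^p=p\int_0^1\tr X(C+sX)^{p-1}\,ds$$
is a nondecreasing function of $C\ge0$. Comparing $C=A-|B|$ with $C=A-B$ gives
$$\tr(A+B)^p-\tr(A-|B|)^p\le\tr(A+|B|)^p-\tr(A-B)^p\ ,$$
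which is the claim. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Very little about the function $|x|^p$ will be needed. For a real function $f\in C^1(\R)$ and self-adjoint matrices (or real numbers) $A$ and $B$, put
$$\Phi_f(A,B)=\tr f(A+B)+\tr f(A-B)\ .$$

\begin{thm}\label{same}
Let $f'$ be concave on a half-line $[c,\infty)$. If $A,B\ge0$ and $A-B\ge c$, then
$$\Phi_f(A,B)\ge\Phi_f\big(\up(A),\up(B)\big)\ .$$
\end{thm}

\begin{thm}\label{opposite}
Let $f$ be even, with $f'$ concave on $[0,\infty)$. If $A,B\ge0$, then
$$\Phi_f(A,B)\le\Phi_f\big(\dn(A),\up(B)\big)\ .$$
\end{thm}

The proofs follow the truncations $\max(A,t)$ and $\min(A,t)$, defined by the spectral theorem, as $t$ increases. Between consecutive eigenvalues of $A$, each truncation is an affine function of $t$. Its derivative is a spectral projection of $A$, and on the range of that projection the truncation equals $t$.

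This is a differential form of the layer cake representation that is applied to products in \cite{CL}. The closest earlier argument known to us is that of Kumar and Meka \cite{KM}. They prove a different trace inequality, for functions with convex second derivative, by truncating two matrices at a moving level and comparing the growth of the two sides.

The derivatives will be estimated by the following lemma. Its first step is the usual proof of Peierls's inequality.

\begin{lm}\label{key}
Let $A,B\ge0$, and let $b_1\le\dots\le b_n$ be the eigenvalues of $B$. Let $P$ be an orthogonal projection of rank $k$ with $AP=tP$, where $t>0$, and let $g:\R\to\R$ be continuous. Then
\begin{equation}\label{keyineq}
\tr P\big(g(A+B)+g(A-B)\big)\le\sum_{j=1}^k\big(g(t+b_j)+g(t-b_j)\big)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $g$ is concave on $[c,\infty)$, and $A-B\ge c$.
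\item[\rm(ii)] $g$ is odd, $g$ is concave on $[0,\infty)$, and $A,B\le t$.
\end{enumerate}
\end{lm}

\noindent{\bf Proof:} (i) Let $u_1,\dots,u_k$ be orthonormal eigenvectors of the compression of $B$ to the range of $P$, with eigenvalues $\beta_1\le\dots\le\beta_k$. By the min--max principle, $\beta_j\ge b_j\ge0$. Since $A\pm B\ge c$ and $\langle u_j,(A\pm B)u_j\rangle=t\pm\beta_j$, Jensen's inequality gives
$$\big\langle u_j,\big(g(A+B)+g(A-B)\big)u_j\big\rangle\le g(t+\beta_j)+g(t-\beta_j)\le g(t+b_j)+g(t-b_j)\ .$$
The last step holds because $x\mapsto g(t+x)+g(t-x)$ is even and concave on $[-\beta_j,\beta_j]$. Now sum over $j$.

(ii) We split $g$ into a concave part and a monotone part. Choose a supporting slope $m$ of $g$ at $t$, so that on $[0,\infty)$ the concave function $g(x)-mx$ is largest at $x=t$. This function is nondecreasing on $[0,t]$ and, being odd, on all of $[-t,t]$. Write $g=g_0+h$, where
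$$g_0(x)=\begin{cases}g(t)+m(x-t)&\text{for }x\le t\ ,\\ g(x)&\text{for }x\ge t\ .\end{cases}$$
Then $g_0$ is concave on $\R$, so it satisfies (\ref{keyineq}) by (i).

The remainder $h$ is nondecreasing on $[-t,\infty)$ and vanishes on $[t,\infty)$. In particular $h(A+B)\le0$, and so
$$\tr P\,h(A+B)\le0=\sum_{j=1}^kh(t+b_j)\ .$$
Since $-t\le A-B\le t-B$, the $j$th largest eigenvalue of $A-B$ lies in $[-t,t-b_j]$. Hence the $j$th largest eigenvalue of $h(A-B)$ is at most $h(t-b_j)$, and
$$\tr P\,h(A-B)\le\sum_{j=1}^kh(t-b_j)\ .$$
Thus $h$ satisfies (\ref{keyineq}) too, and so does $g=g_0+h$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{same}:} Let $g=f'$, and let $a_1\le\dots\le a_n$ and $b_1\le\dots\le b_n$ be the eigenvalues of $A$ and $B$. For $t\ge0$, put $A_t=\max(A,t)$ and
$$\Delta(t)=\Phi_f(A_t,B)-\sum_{j=1}^n\Phi_f\big(\max(a_j,t),b_j\big)\ .$$
The function $\Delta$ is continuous, and it vanishes for $t\ge a_n$, where $A_t=t$. If $t>0$ is not an eigenvalue of $A$, then $dA_t/dt$ is the spectral projection $P$ of $A$ for $[0,t)$. If its rank is $k$, then $a_j<t$ exactly for $j\le k$, and so
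$$\Delta'(t)=\tr P\big(g(A_t+B)+g(A_t-B)\big)-\sum_{j=1}^k\big(g(t+b_j)+g(t-b_j)\big)\ .$$
Since $A_tP=tP$ and $A_t-B\ge A-B\ge c$, Lemma \ref{key}(i) gives $\Delta'(t)\le0$. Therefore $\Delta(0)\ge0$, which is the assertion. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{opposite}:} Let $g=f'$, and now label the eigenvalues so that $a_1\ge\dots\ge a_n$ and $b_1\le\dots\le b_n$. For $t\ge0$, put $A_t=\min(A,t)$ and $B_t=\min(B,t)$, with eigenvalues $a_j(t)=\min(a_j,t)$ and $b_j(t)=\min(b_j,t)$, and let
$$\Delta(t)=\Phi_f(A_t,B_t)-\sum_{j=1}^n\Phi_f\big(a_j(t),b_j(t)\big)\ .$$
Then $\Delta$ is continuous and $\Delta(0)=0$. If $t>0$ is not an eigenvalue of $A$ or $B$, then $dA_t/dt$ and $dB_t/dt$ are the spectral projections $P$ and $Q$ of $A$ and $B$ for $(t,\infty)$. Since $g$ is odd,
\begin{align*}
\Delta'(t)={}&\tr P\big(g(A_t+B_t)+g(A_t-B_t)\big)-\sum_{j\,:\,a_j>t}\big(g(t+b_j(t))+g(t-b_j(t))\big)\\
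{}+{}&\tr Q\big(g(B_t+A_t)+g(B_t-A_t)\big)-\sum_{j\,:\,b_j>t}\big(g(t+a_j(t))+g(t-a_j(t))\big)\ .
\end{align*}
Because the orderings are opposite, the first sum runs over the $\tr P$ smallest eigenvalues of $B_t$, and the second over the $\tr Q$ smallest eigenvalues of $A_t$. Moreover $A_tP=tP$, $B_tQ=tQ$ and $0\le A_t,B_t\le t$. By Lemma \ref{key}(ii), each of the two lines is nonpositive. Therefore $\Delta(t)\le0$ for all $t\ge0$, and for large $t$ this is the assertion. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}:} By continuity in $p$, we may assume $1<p\le2$. Then $f(x)=|x|^p$ is even and $C^1$, and $f'$ is concave on $[0,\infty)$. Theorem \ref{thm1} is Theorem \ref{same} with $c=0$. If $A\ge|B|$, then Lemma \ref{modulus} and Theorem \ref{opposite} give
$$\Phi_p(A,B)\le\Phi_p(A,|B|)\le\Phi_p\big(\dn(A),\up(|B|)\big)\ .$$
This is Theorem \ref{thm2}, since $B$ and $|B|$ have the same singular values. \qed

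\appendix
\section{Appendix: Remarks on Theorem \ref{thm1}}

Theorem \ref{opposite} assumes no order relation between $A$ and $B$. We show here that the hypothesis $A\ge B$ can be removed from Theorem \ref{thm1} as well. Nothing above depends on this.

\begin{thm}\label{positive}
Let $A,B\ge0$. Then (\ref{lower}) and (\ref{upper}) hold for $1\le p\le2$, and both hold in the opposite direction for $2\le p<\infty$.
\end{thm}

A remark in \cite[Section 2]{C3} attributes to \cite{C1} counterexamples with $A,B\ge0$. However, each counterexample in the arXiv version of \cite{C1} involves a matrix that is not positive semidefinite, so none of them conflicts with Theorem \ref{positive}.

\medskip
\noindent{\bf Proof:} For $p=2$, all the quantities equal $2\tr A^2+2\tr B^2$, and the case $p=1$ follows by continuity. The statements about (\ref{upper}) are Theorem \ref{opposite}, with $f(x)=|x|^p$ for $1<p<2$ and $f(x)=-|x|^p$ for $p>2$.

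For (\ref{lower}), fix $s>0$ and let $f=f_s$ be Huber's function
$$f_s(x)=x^2-(|x|-s)_+^2\ ,$$
where $x_+=\max(x,0)$. It is even, convex and $C^1$, and $f'(x)=2\min(x,s)$ on $[-s,\infty)$, which is concave there. We enlarge $A$ and $B$ by positive parts of their shifted difference, a device familiar from proofs of Lidskii's theorem such as \cite{LM}:
$$\tilde A=A+(B-A-s)_+\ ,\qquad\tilde B=B+(A-B-s)_+\ .$$
Then $\tilde A+\tilde B=A+B+R$ with $R=(|A-B|-s)_+$, while $\tilde A-\tilde B$ is obtained from $A-B$ by moving each eigenvalue to the nearest point of $[-s,s]$. Consequently
$$\tr f(\tilde A-\tilde B)=\tr f(A-B)-2s\tr R\ ,\qquad\tr f(\tilde A+\tilde B)\le\tr f(A+B)+2s\tr R\ ,$$
the latter by the chain rule and $f'\le2s$. Adding these, and applying Theorem \ref{same} with $c=-s$, we obtain
\begin{equation}\label{huber}
\Phi_f(A,B)\ge\Phi_f(\tilde A,\tilde B)\ge\Phi_f\big(\up(\tilde A),\up(\tilde B)\big)\ge\Phi_f\big(\up(A),\up(B)\big)\ .
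\end{equation}
For the last step, note that $\tilde A\ge A$ and $\tilde B\ge B$, and that the scalar function $\Phi_f(a,b)$ is even and convex in each variable, hence nondecreasing in $a,b\ge0$.

Finally, scaling shows that, with constants $0<\kappa_p<\infty$,
$$\kappa_p|x|^p=\begin{cases}\displaystyle\int_0^\infty f_s(x)\,s^{p-3}\,ds&\text{for }1<p<2\ ,\\[10pt]
\displaystyle\int_0^\infty\big(x^2-f_s(x)\big)\,s^{p-3}\,ds&\text{for }p>2\ .\end{cases}$$
The function $x^2$ contributes equally to the two sides of the desired inequality. Integrating (\ref{huber}) in $s$ therefore gives (\ref{lower}) for $1<p<2$, and its reverse for $p>2$. \qed

\end{document}
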